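\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Symmetric cubic comajors via itineraries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37F10, 37E10}
\keywords{Complex dynamics; laminations; comajors; itineraries}

\begin{abstract}
Blokh, Oversteegen, Selinger, Timorin and Vejandla showed that the comajors
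of symmetric cubic laminations form a q-lamination $C_sCL$. It plays the
same role for odd cubic polynomials as Thurston's minor lamination does for
quadratic ones. We give a short self-contained proof of their theorem. The
gaps of invariant laminations are replaced by sets of angles with a common
itinerary, and one length estimate produces the finite gaps of $C_sCL$
together with all their edges.
\end{abstract}

\maketitle

\section{Introduction}

Parameter spaces of complex polynomials are often studied through
combinatorial models. The prototype is due to Thurston \cite{thu85}, who
tagged each invariant quadratic lamination by one chord, its \emph{minor},
and showed that the minors are themselves the leaves of a lamination.
Collapsing these leaves gives a model of the Mandelbrot set. Unicritical
laminations of any degree are treated in the same way in \cite{bbs21}.

Blokh, Oversteegen, Selinger, Timorin and Vejandla carried out this program
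for the \emph{symmetric} cubic polynomials $z^3+\lambda z$. Here the tags
are the \emph{comajors}, and the set of all comajors is denoted by $C_sCL$.
The main result of \cite{bostv1} (Theorem 6.9 there) is that $C_sCL$ is a
\emph{q-lamination}. This means that comajors are precisely the edges of
the classes of a closed equivalence relation on the circle, whose classes
are finite and have disjoint convex hulls. An algorithm for drawing $C_sCL$
is given in \cite{bostv2}, and the quotient is shown in \cite{bostv3} to
model the connectedness locus. Both papers quote the theorem from
\cite{bostv1}.

The proof in \cite{bostv1} uses gap invariance, a No Wandering Triangles
Theorem, results of Kiwi \cite{kiw02}, the description of Siegel and
caterpillar gaps, a comparison of different pullback laminations, and
approximation of comajors by other comajors. The proof below needs none of
these and quotes no outside result. To a comajor $\ol{ab}$ we attach the
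set $G$ of angles with the same itinerary as $a$, with respect to a
partition of the circle determined by $a$. The partition is half-open, so
$G$ never collapses under tripling. If $3a$ is not periodic, any two points
of $G$ are eventually kept apart by at least the diameter of $3G$. This
single estimate shows that $G$ is finite, that it does not wander if it
spans a polygon, and that all its edges are comajors
(Lemma~\ref{l:class}). We do not reprove the approximation results of
\cite{bostv1}, which are not part of the theorem.

Several ingredients are borrowed. Bandt and Keller \cite{bk93} described
the quadratic model by symbolic dynamics, and one-sided itineraries for
critical portraits appear in \cite{poi93,kiw97}. Pullbacks, the use of
area, and testing two tags against a common critical chord go back to
\cite{thu85}; see also \cite{bbs21,bostv1}. Lemma~\ref{l:trans} adapts the
shortest arc argument of \cite{mil00,sch00,bbs21}. From \cite{bostv1} we
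take the notion of legality, the model for the inequality in
Lemma~\ref{l:sep} (Lemma 5.4 there), and the reversal of orientation in
Lemma~\ref{l:adjacent} (Lemma 6.1 there).

\section{Laminations: standard definitions}

\subsection{Laminations and equivalence relations}
We view $\uc=\R/\Z$ as the boundary of the unit disk. Arcs $(u,v)$,
$[u,v)$, etc.\ run from $u$ to $v$ in the positive direction, and $|I|$ is
the length of an arc $I$. The \emph{length} $\|\ol{uv}\|$ of a chord is the
distance from $u$ to $v$ in $\R/\Z$. Points of $\uc$ are \emph{degenerate}
chords. Distinct chords \emph{cross} if they meet in the open disk.

A \emph{chord of} a set $E\subset\uc$ is a non-degenerate chord with both
endpoints in $E$. Let $E$ be finite, with at least two points. The
components of $\uc\sm E$ are the \emph{holes} of $E$. A chord of $E$ is an
\emph{edge} if it joins the ends of a hole, and a \emph{diagonal}
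otherwise. If two disjoint subsets of $\uc$ have intersecting convex hulls,
then a chord of one crosses a chord of the other; for finite sets these
chords can be taken to be edges.

\begin{definition}[Lamination]
A \emph{lamination} is a family of pairwise non-crossing chords, its
\emph{leaves}, that contains all points of $\uc$ and is closed under
limits.
\end{definition}

\begin{definition}[q-lamination]\label{d:q}
Given a lamination $\lam$, write $u\approx v$ if a finite chain of leaves
joins $u$ to $v$. Then $\lam$ is a \emph{q-lamination} if
\begin{itemize}
\item[(E1)] the graph of $\approx$ is closed,
\item[(E2)] distinct $\approx$-classes have disjoint convex hulls,
\item[(E3)] all $\approx$-classes are finite,
\end{itemize}
and the non-degenerate leaves are exactly the edges of the
$\approx$-classes.
\end{definition}

\subsection{Symmetric laminations}
Set $\si(u)=3u$ and $\tau(u)=u+\frac12$. These maps commute and generate
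the semigroup $\Ga=\{\si^n,\ \tau\si^n : n\ge0\}$, which acts on chords
through their endpoints. Note that
\begin{equation}\label{e:length}
\|\si(\ell)\|=3\min\bigl(\|\ell\|,\ \bigl|\|\ell\|-\tfrac13\bigr|\bigr).
\end{equation}
Chords of length $\frac13$ are \emph{critical}. A \emph{sibling collection}
is a triple of disjoint chords with a common non-degenerate $\si$-image.

\begin{definition}[Symmetric lamination]
A lamination is \emph{symmetric} if
\begin{itemize}
\item[(S1)] $\si$ and $\tau$ send leaves to leaves,
\item[(S2)] every leaf is the $\si$-image of a leaf,
\item[(S3)] every leaf with non-degenerate image belongs to a sibling
collection of leaves.
\end{itemize}
\end{definition}

The next lemma is a special case of a result of \cite{bmov13}.

\begin{lemma}\label{l:closure}
If a family of pairwise non-crossing chords contains all points of $\uc$
and satisfies {\rm(S1)--(S3)}, then its closure is a symmetric lamination.
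\end{lemma}

\begin{proof}
Absence of crossings, (S1) and (S2) pass to limits. Let $\ell_n\to\ell$,
where $\si(\ell)=\ol{uv}$ and $u\ne v$. Along a subsequence, sibling
collections of the $\ell_n$ converge to three non-crossing chords, one of
which is $\ell$. Their endpoints are the six preimages of $u$ and $v$, so
they are disjoint.
\end{proof}

\section{Symmetric itineraries}

Fix $x\in\uc$ in this section and the next. For $j=0,\dots,5$ and
$i=0,1,2$ put
\[
S_j=S_j(x)=\bigl(x+\tfrac j6,\ x+\tfrac{j+1}6\bigr],\qquad
B_i=B_i(x)=S_i\cup S_{5-i}.
\]
The sets $B_0,B_1,B_2$ partition $\uc$. Their convex hulls are disjoint and
lie in the three pieces into which the critical chords
$M_x=\ol{(x+\frac13)(x+\frac23)}$ and $\tau(M_x)$ cut the disk. The map
$\tau$ sends $B_i$ to $B_{2-i}$. The map $\si$ stretches the two arcs of
$B_i$ over the two half-circles $(3x,3x+\frac12]$ and $(3x+\frac12,3x+1]$,
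in some order. Hence \emph{$\si:B_i\to\uc$ is a bijection that preserves
cyclic order}.

\begin{definition}[Classes and marked arcs]
Write $u\sim_x v$ if, for every $n\ge0$, the points $\si^n(u)$ and
$\si^n(v)$ lie in the same $B_i$. A \emph{class} is an equivalence class of
$\sim_x$. A class $G$ is \emph{periodic} if $\si^p(G)=G$ for some $p\ge1$,
and \emph{preperiodic} if some $\si^n(G)$, $n\ge 0$, is periodic. An arc
$(u,v)$ with $u\ne v$ is \emph{marked} if $3x\in[u,v)$.
\end{definition}

\begin{lemma}\label{l:basic}
The following holds.
\begin{enumerate}
\item Each map in $\Ga$ sends each class bijectively onto a class and
preserves its cyclic order.
\item Distinct classes have disjoint convex hulls.
\item Let $u\sim_x v$ and $u\ne v$. If neither $(3u,3v)$ nor its
$\tau$-image is marked, then $|(3u,3v)|=3|(u,v)|$.
\item A class with a periodic point is periodic and finite, and all its
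points are periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The classes in $B_i$ are the sets $B_i\cap\si^{-1}(G)$, where $G$ is a
class. The map $\tau$ commutes with $\si$ and permutes the $B_i$.

(2) If chords of two classes cross, they are chords of the same $B_i$, so
their images cross too. By induction the two classes have the same
itinerary.

(3) The arc $[3u,3v]$ lies in one of the two half-circles above. Hence
$[u,v]$ lies in one $S_j$.

(4) This argument is classical, cf.\ \cite[\S18]{mil06}. Let $g=\si^p$ fix
a point $z$ of a class $G$. By (1), $g$ is an increasing bijection of
$G\subset[z,z+1)$. For $u\in G$ the sequence $g^k(u)$ is monotone, so it
converges in $\uc$ to a fixed point of $g$. Fixed points of $g$ are
repelling, so the sequence is eventually constant, and $g(u)=u$ by
injectivity. Finally, $g$ has finitely many fixed points.
\end{proof}

\section{Finite classes}

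We draw two consequences from Lemma~\ref{l:basic}(3).

\begin{lemma}[Separation Lemma]\label{l:sep}
Let $E$ be a subset of a class $G$, and let $w>0$. Suppose that, for all
$n\ge1$, every marked arc with both ends in $\si^n(E)$ or both ends in
$\tau\si^n(E)$ has length at least $w$. Then
\[
\|\si^n(\ell)\|\ge\min(3^n\|\ell\|,\,w)
\]
for all chords $\ell$ of $E$ and all $n\ge0$. Moreover, $E$ is finite, and
if it has at least three points, then $G$ is preperiodic.
\end{lemma}

\begin{proof}
For $n\ge1$, apply Lemma~\ref{l:basic}(3) to a shortest arc joining the
ends of $\si^n(\ell)$. It gives $\|\si^n(\ell)\|\ge w$ or
$\|\si^n(\ell)\|\ge3\|\si^{n-1}(\ell)\|$, and the inequality follows.

Thus all high iterates of $\si$ take any $k\ge2$ given points of $E$ to $k$
points at mutual distances at least $w$. Hence $k\le1/w$. If $E$ has three
points, the convex hulls of the classes $\si^n(G)$ contain triangles whose
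areas are bounded away from zero. By Lemma~\ref{l:basic}(2), only finitely
many of these classes are distinct.
\end{proof}

\begin{lemma}\label{l:trans}
Let $P$ be a finite periodic class with at least three points. Then some
$g\in\Ga$ sends every point of $P$ to the next one. Consequently, if $\ell$
is a diagonal of a finite preperiodic class, then two chords in the orbit
$\Ga\ell$ cross.
\end{lemma}

\begin{proof}
The maps $\si$ and $\tau$ permute the finite set $\bigcup_{g\in\Ga}g(P)$,
so $\Ga$ acts on it as a commutative group. It also acts on the holes of
the classes $g(P)$, through their endpoints. By Lemma~\ref{l:basic}(3), if
a hole is shortest in its orbit, then it or its $\tau$-image is marked. So
each orbit of holes has a shortest member that is marked.

Choose a marked hole $H$ that is shortest among all holes. Let $Q$ be its
class, and let $H_1,H_2$ be the holes of $Q$ adjacent to $H$, with
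$|H_1|\le|H_2|$. Let $H'$ be a marked shortest member of the orbit of
$H_1$. We claim that $H'=H$. Otherwise, as marked arcs overlap, $H'$ is a
hole of a class other than $Q$. Since $H'$ cannot be a proper subarc of
$H$, it meets $Q$, and so contains $Q$ by Lemma~\ref{l:basic}(2). Then $H'$
properly contains all holes of $Q$ but one. Hence $|H'|>|H_1|$, a
contradiction.

So an element of $\Ga$ takes $H_1$ to $H$, and therefore shifts $Q$ by one
step. A power $g$ of it shifts $Q$ by one step in the positive direction.
By commutativity, $g$ does the same to $P$. The last claim holds because
every diagonal of $P$ crosses its $g$-image.
\end{proof}

\section{Comajors and legal chords}

\subsection{First properties}
A chord of length $t\le\frac16$ will always be written as $c=\ol{ab}$ with
$b=a+t$; we call $a$ its \emph{initial point}. The chords
\[
M_c=\ol{(a+\tfrac13)(b+\tfrac23)},\qquad
M'_c=\ol{(b+\tfrac13)(a+\tfrac23)}
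\]
have lengths $\frac13+t$ and $\frac13-t$ and the same image as $c$.

\begin{definition}[Major and comajor]\label{d:comajor}
Let $\lam$ be a symmetric lamination with a non-degenerate leaf. A
\emph{major} of $\lam$ is a leaf whose length is nearest to $\frac13$. A
chord $c$ with $0\le\|c\|\le\frac16$ is a \emph{comajor} of $\lam$ if $M_c$
is a major. The set of comajors of all symmetric laminations is $C_sCL$.
\end{definition}

If $t>0$, the only sibling collection containing $M_c$ is
$\{c,M_c,M'_c\}$. So all three chords are leaves when $c$ is a comajor.

\begin{remark}
These are the comajors of \cite{bostv1}, defined there as the short
siblings of majors. Indeed, by \eqref{e:length} some leaf has length at
least $\frac16$, so each major has the form $M_c$ or $M'_c$. If $M'_c$ is a
leaf and $0<t<\frac16$, then $M_c$ is a leaf, because the only other
sibling collection of $M'_c$ contains $M'_c+\frac13$, which crosses
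$\tau(M'_c)$. For $t=\frac16$ the comajors are the siblings of the diameter
$M_c$, as in \cite[Lemma 5.8]{bostv1}.
\end{remark}

Let $t>0$ and $J=J_c=(3a,3b)$. The $\si$-preimage of $J\cup\tau(J)$
consists of the six arcs $I_j=(a,b)+\frac j6$. Group the remaining arcs
(which are points if $t=\frac16$) as in Figure~\ref{f:cells}:
\[
K_j=K_j(c)=\bigl[b+\tfrac j6,\ a+\tfrac{j+1}6\bigr],\qquad
A_i=A_i(c)=K_i\cup K_{5-i}.
\]
Thus $c$, $M_c$, $M'_c$ are chords of $A_0$, $A_1$, $A_2$, respectively,
and
\begin{equation}\label{e:AB}
A_i(c)\subset B_i(x)\quad\text{for all } x\in[a,b).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.5]
\foreach \p/\q in {8/308,68/248,128/188}
  \filldraw[fill=black!12] (\p:1) arc (\p:\p+44:1) -- (\q:1)
  arc (\q:\q+44:1) -- cycle;
\draw (0,0) circle (1);
\foreach \k in {0,...,5} \node at (30+60*\k:1.16) {$K_{\k}$};
\draw[very thick] (-8:1)--(8:1);
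\draw[very thick] (112:1)--(248:1);
\draw[very thick] (128:1)--(232:1);
\node at (-8:1.08) {$a$};
\node at (8:1.08) {$b$};
\node at (0.9,0) {$c$};
\node at (-0.23,0) {$M_c$};
\node at (-0.77,0) {$M'_c$};
\end{tikzpicture}
\caption{The convex hulls of $A_2$, $A_1$, $A_0$, from left to right.}
\label{f:cells}
\end{figure}

The following is a variant of \cite[Definition 5.6]{bostv1}.

\begin{definition}[Legal chords]
A chord $c$ with $0<\|c\|\le\frac16$ is \emph{legal} if
\begin{itemize}
\item[(L1)] no two chords in $\Ga c$ cross, and
\item[(L2)] each $\si^n(c)$, $n\ge0$, is a chord of one of the sets
$A_i(c)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:legal}
Let $c=\ol{ab}$ be legal.
\begin{enumerate}
\item We have $a\sim_x b$ for every $x\in[a,b)$.
\item The $\Ga$-orbits of $3a$ and $3b$ avoid $J_c$.
\item Neither $a$ nor $b$ is periodic.
\item If the $\sim_a$-class of $3a$ is periodic, then so is the point $3a$.
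\end{enumerate}
\end{lemma}

\begin{proof}
Claims (1) and (2) follow from (L2) and \eqref{e:AB}. Take $x=a$. A marked
arc with ends outside $J_c$ contains $J_c$. So, by (2), Lemma~\ref{l:sep}
applies with $w=3\|c\|$ to any subset $E$ of a class that consists of
points from the forward orbits of $a$ and $b$.

For $E=\{a,b\}$ we get $\|\si^n(c)\|>\|c\|$ for all $n\ge1$. So $a$ and $b$
are not both periodic, and (3) follows from Lemma~\ref{l:basic}(4). If the
class of $3a$ has period $p$, take $E=\{\si^{kp}(3a):k\ge0\}$. This set is
finite and $\si^p$ is injective on it, which gives (4).
\end{proof}

\subsection{Pullbacks}
The next theorem corresponds to \cite[Lemma 5.9]{bostv1}. After it,
invariant laminations play no further role.

\begin{theorem}\label{t:legal}
The comajors are exactly the legal chords and the points of $\uc$.
\end{theorem}

\begin{proof}
\emph{Non-degenerate comajors are legal.} Let $c$ be a comajor of $\lam$ of
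length $t>0$. The chords in $\Ga c$ are leaves, so (L1) holds. Let
$\ell=\si^n(c)$ with $n\ge1$. No leaf has length in
$(\frac13-t,\frac13+t)$, so $\|\ell\|\ge3t$ by \eqref{e:length} and
induction. Since $\ell$ crosses neither $\si(c)$ nor $\tau\si(c)$, it
follows that $\ell$ has no endpoint in $J\cup\tau(J)$. The same is true of
$\si(\ell)$, so both endpoints of $\ell$ lie in $A_0\cup A_1\cup A_2$.

Suppose that exactly one of them is in $A_2$. As $\ell$ crosses neither
$M_c$ nor $M'_c$, it joins an endpoint of $M_c$ to an endpoint of $M'_c$.
Then $\|\ell\|$ is $t$ or $\frac13$, and both values are excluded. The same
argument for $\tau(\ell)$ deals with $A_0$. This proves (L2).

\emph{Legal chords are comajors.} Let $c$ be legal, of length $t$. Call the
nine sets in the triples
\[
(A_0,A_1,A_2),\qquad (\ol I_0,\ol I_2,\ol I_4),\qquad
(\ol I_1,\ol I_3,\ol I_5)
\]
\emph{cells}. The cells in one triple have disjoint convex hulls. The map
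$\si$ sends each of them bijectively, preserving cyclic order, onto the
same set; for the three triples these sets are
\begin{equation}\label{e:images}
\uc\sm(J\cup\tau(J)),\qquad \ol J,\qquad \tau(\ol J).
\end{equation}
Chords of different cells do not cross, since $\ol I_j$ is the only cell
that meets $I_j$.

Let $\Pc$ consist of all chords $\ell$ such that every $\si^n(\ell)$,
$n\ge0$, is a chord of a cell and some $\si^n(\ell)$ is in $\Ga c$. By
(L2), $\Pc$ contains $\Ga c$ and $M_c$, and it satisfies (S1). If two
chords in $\Pc$ crossed, so would their images under every $\si^n$,
contrary to (L1). In particular, a chord in $\Pc$ crosses neither $\si(c)$
nor $\tau\si(c)$. So it is a chord of one of the sets \eqref{e:images}, and
can be pulled back to a cell. This gives (S2). For (S3), pull $\si(\ell)$
back to the three cells of the triple to which the cell of $\ell$ belongs.

By Lemma~\ref{l:closure}, the closure of $\Pc$, with the points of $\uc$
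added, is a symmetric lamination. No chord of a cell has length in
$(\frac13-t,\frac13+t)$, so $M_c$ is a major.

\emph{Points are comajors.} Given $x\in\uc$, start with $M_x$ and
$\tau(M_x)$ and pull back repeatedly to $B_0(x)$, $B_1(x)$ and $B_2(x)$.
With the points of $\uc$ added, the resulting family satisfies (S1)--(S3).
None of its chords crosses $M_x$ or $\tau(M_x)$. So two crossing chords
would be chords of the same $B_i$, and their images would again be crossing
chords of the family. This is impossible, since each of them reaches $M_x$
or $\tau(M_x)$ in finitely many steps. By Lemma~\ref{l:closure} we obtain a
symmetric lamination with major $M_x$.
\end{proof}

\section{The comajors form a q-lamination}

For a legal chord $c=\ol{ab}$, let $G(c)$ be the $\sim_a$-class of $a$. It
contains $b$ by Lemma~\ref{l:legal}(1). Following \cite{bostv2}, call $c$
\emph{co-periodic} if $3a$ is periodic. By Lemma~\ref{l:basic}(4), this
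holds if and only if $3b$ is periodic.

\begin{lemma}\label{l:class}
Let $c=\ol{ab}$ be legal.
\begin{enumerate}
\item The class $G(c)$ is finite. If it has at least three points, then it
is preperiodic. None of its diagonals is legal.
\item If $c$ is not co-periodic, then all edges of $G(c)$ are legal, and
$a\sim_b b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=a$ and set $G_n=\si^n(G(c))$. By Lemma~\ref{l:trans}, the last
claim of (1) follows from the first two. If $c$ is co-periodic, these
follow from Lemma~\ref{l:basic}(4) applied to $G_1$.

Assume that $c$ is not co-periodic. By Lemma~\ref{l:legal}(4), $G_1$ is not
periodic. So for $n\ge2$ both $G_n$ and $\tau(G_n)$ differ from $G_1$ (if
$\tau(G_n)=G_1$, then $G_{2n-1}=G_1$). Since $3a\in G_1$, a marked arc with
both ends in $G_n$, or both in $\tau(G_n)$, contains all of $G_1$ by
Lemma~\ref{l:basic}(2). Hence Lemma~\ref{l:sep} applies with
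\[
E=G_1,\qquad w=\sup\{\|\ell\| : \ell \text{ is a chord of } G_1\}.
\]
This proves (1).

The convex hull of $G_1$ does not contain the center of the disk. Otherwise
$G_1=\tau(G_1)$, hence $G_2=\tau(G_2)$, so the hull of $G_2$ contains the
center as well and $G_2=G_1$. Therefore the shortest closed arc containing
$G_1$ has length $w<\frac12$. As $3a\in G_1$ and
$G(c)\subset B_0=(a-\frac16,a+\frac16]$, this arc is $[3p,3q]$, where
$p,q\in G(c)\subset[p,q]$ and $|[p,q]|=w/3<\frac16$.

Let $n\ge2$. By Lemma~\ref{l:sep}, the chord $\si^n(\ol{pq})$ of $G_n$ has
length at least $w$. So $G_n$ fits neither in $(3p,3q)$ nor in its
$\tau$-image. By Lemma~\ref{l:basic}(2), $G_n$ is then disjoint from the
closures of these two arcs. Taking preimages, we see that for all $n\ge1$
the class $G_n$ misses the six arcs $[p,q]+\frac j6$. Since it lies in one
$B_i(a)$, we get
\[
G_n\subset U_i\cup U_{5-i},\qquad\text{where }
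U_j=\bigl(q+\tfrac j6,\ p+\tfrac{j+1}6\bigr).
\]

Let $d$ be an edge of $G(c)$. Then $U_j\subset K_j(d)$, so $d$ satisfies
(L2). It satisfies (L1) because all chords in $\Ga d$ are edges of classes.
Finally, $U_j\subset S_j(b)$ and $[p,q]\subset B_0(b)$, so $a\sim_b b$.
\end{proof}

Lemma~\ref{l:legal}(1) allows us to compare legal chords whose short arcs
overlap. The next lemma handles arcs that merely touch.

\begin{lemma}\label{l:adjacent}
Let $c=\ol{ab}$ and $d=\ol{be}$ be legal chords with initial points $a$ and
$b$. Then they are not co-periodic.
\end{lemma}

\begin{proof}
Suppose that $3b$ is periodic. Write $a_k,b_k,e_k$ for the $\si^k$-images
of $a,b,e$; by (L2), $a_k\ne b_k\ne e_k$. By Lemma~\ref{l:legal}(3), the
periodic preimage of $3b$ is not $b$, so it is an endpoint of $M_b$. Let
$n$ be least such that $b_n$ is an endpoint of $M_b$ or $\tau(M_b)$, and
let $z$ be the other endpoint of that chord. We have
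\begin{equation}\label{e:sides}
K_j(c)\subset\bigl[b+\tfrac j6,\ b+\tfrac{j+1}6\bigr),\qquad
K_j(d)\subset\bigl(b+\tfrac j6,\ b+\tfrac{j+1}6\bigr].
\end{equation}
Hence the set $A_i(c)$ containing $b_n$ lies in $[b_n,z)$, while the set
$A_{i'}(d)$ containing $b_n$ lies in $(z,b_n]$. By (L2), $a_n\in(b_n,z)$
and $e_n\in(z,b_n)$. So $(a_n,b_n,e_n)$ is a negatively ordered triple of
distinct points.

For $k<n$, the point $b_k$ lies in the closure of only one $B_i(b)$. By
(L2) and \eqref{e:sides}, this closure contains $a_k$ and $e_k$ too. On it,
$\si$ preserves the cyclic order of every triple with distinct images. So
$(a,b,e)$ is negatively ordered, which is false.
\end{proof}

If two legal chords meet, then so do their closed short arcs, and one of
these arcs contains the initial point of the other. Thus the next lemma
covers all intersections.

\begin{lemma}\label{l:meet}
Let $c=\ol{ab}$ and $d=\ol{a'b'}$ be distinct legal chords that meet, with
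$a'\in[a,b]$. Then both are edges of $G(d)$, and $d$ is not co-periodic.
\end{lemma}

\begin{proof}
We have $a\sim_{a'}b$. For $a'\ne b$ this is Lemma~\ref{l:legal}(1), and
for $a'=b$ it follows from Lemmas~\ref{l:adjacent} and~\ref{l:class}(2).
Since $c$ meets $d$, both are chords of $G(d)$ by Lemma~\ref{l:basic}(2).
By Lemma~\ref{l:class}(1) they are edges. In particular they share an
endpoint, and $G(d)$ has at least three points.

Suppose that $d$ is co-periodic. Then $a'\ne b$ by Lemma~\ref{l:adjacent},
so $a=a'$ or $b=b'$. Hence, if $\ell$ is the longer of $c$ and $d$, the
periodic class $\si(G(d))$ has a point in $J_\ell$. By Lemma~\ref{l:trans},
this point is in the $\Ga$-orbit of an endpoint of $\si(\ell)$. This
contradicts Lemma~\ref{l:legal}(2).
\end{proof}

\begin{theorem}[Main Theorem; {\cite[Theorem 6.9]{bostv1}}]\label{t:main}
The set $C_sCL$ is a q-lamination. Moreover, two distinct non-degenerate
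comajors can meet only at a preperiodic point of preperiod at least $2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:legal}, $C_sCL$ consists of the legal chords and the
points of $\uc$. Legal chords do not cross by Lemma~\ref{l:meet}. A
non-degenerate limit of legal chords is legal, because crossing is an open
condition and the closed arcs $K_j(c)$ depend continuously on $c$. So
$C_sCL$ is a lamination.

No three legal chords share an endpoint $v$. Indeed, let $d$ be one of them
whose initial point comes last in $[v-\frac16,v]$. By Lemma~\ref{l:meet},
all three would be edges of $G(d)$ at $v$.

By Lemmas~\ref{l:meet} and~\ref{l:class}, two legal chords that meet are
edges of a finite preperiodic class $G(d)$, all of whose edges are legal.
By the previous paragraph, no other legal chord ends in $G(d)$. So $G(d)$
is a class of the relation $\approx$ of Definition~\ref{d:q}. As $d$ is not
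co-periodic, $\si(G(d))$ has no periodic points by Lemma~\ref{l:basic}(4).
This proves the second claim of the theorem.

Every other $\approx$-class is a point or the pair of endpoints of a legal
chord. Hence (E3) holds, and the legal chords are exactly the edges of the
$\approx$-classes. These edges do not cross, which gives (E2).

To check (E1), let $u_n\approx v_n$, $u_n\to u$ and $v_n\to v\ne u$. If
infinitely many $u_n$ lie in one $\approx$-class, then $u\approx v$ because
that class is finite. Otherwise we may assume that the classes of the $u_n$
are pairwise distinct. By (E2), the areas of their convex hulls tend to
zero, so these classes converge to the set $\{u,v\}$. Then $\ol{uv}$ is a
limit of their edges. Hence it is a leaf, and $u\approx v$.
\end{proof}

\begin{thebibliography}{BMOV13}

\bibitem[BK93]{bk93} C. Bandt, K. Keller, \emph{Symbolic dynamics for
angle-doubling on the circle II. Symbolic description of the abstract
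Mandelbrot set}, Nonlinearity \textbf{6} (1993), 377--392.

\bibitem[BBS21]{bbs21} S. Bhattacharya, A. Blokh, D. Schleicher,
\emph{Unicritical laminations}, arXiv:2101.08101 (2021).

\bibitem[BMOV13]{bmov13} A. Blokh, D. Mimbs, L. Oversteegen,
K. Valkenburg, \emph{Laminations in the language of leaves}, Trans. Amer.
Math. Soc. \textbf{365} (2013), 5367--5391.

\bibitem[BOSTV1]{bostv1} A. Blokh, L. Oversteegen, N. Selinger,
V. Timorin, S. Vejandla, \emph{Symmetric cubic laminations}, Conform. Geom.
Dyn. \textbf{27} (2023), 264--293. Statement numbers refer to
arXiv:2201.11434.

\bibitem[BOSTV2]{bostv2} A. Blokh, L. Oversteegen, N. Selinger,
V. Timorin, S. Vejandla, \emph{Lavaurs algorithm for cubic symmetric
polynomials}, Ergodic Theory Dynam. Systems (2025),
doi:10.1017/etds.2024.126.

\bibitem[BOSTV3]{bostv3} A. Blokh, L. Oversteegen, N. Selinger,
V. Timorin, S. Vejandla, \emph{Symmetric cubic polynomials}, Arnold Math.
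J. \textbf{12} (2026), no.~1, doi:10.56994/ARMJ.012.001.002.

\bibitem[Kiw97]{kiw97} J. Kiwi, \emph{Rational rays and critical portraits
of complex polynomials}, arXiv:math/9710212 (1997).

\bibitem[Kiw02]{kiw02} J. Kiwi, \emph{Wandering orbit portraits}, Trans.
Amer. Math. Soc. \textbf{354} (2002), 1473--1485.

\bibitem[Mil00]{mil00} J. Milnor, \emph{Periodic orbits, externals rays and
the Mandelbrot set: an expository account}, Ast\'erisque \textbf{261}
(2000), 277--333.

\bibitem[Mil06]{mil06} J. Milnor, \emph{Dynamics in one complex variable},
3rd ed., Ann. of Math. Stud. \textbf{160}, Princeton Univ. Press, 2006.

\bibitem[Poi93]{poi93} A. Poirier, \emph{On postcritically finite
polynomials, part 1: critical portraits}, arXiv:math/9305207 (1993).

\bibitem[Sch00]{sch00} D. Schleicher, \emph{Rational parameter rays of the
Mandelbrot set}, Ast\'erisque \textbf{261} (2000), 405--443.

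\bibitem[Thu85]{thu85} W. Thurston, \emph{On the geometry and dynamics of
iterated rational maps} (1985), in: ``Complex dynamics: Families and
Friends'', ed. by D. Schleicher, A K Peters (2009), 3--137.

\end{thebibliography}

\end{document}
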